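\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the rate of asymptotic regularity\\
of the Ishikawa iteration, without uniform convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leu\c stean obtained an explicit rate of asymptotic regularity for the Ishikawa
iteration of a nonexpansive map in a uniformly convex $W$-hyperbolic space. We
deduce his theorem, with his exact rate, from one inequality that holds in every
$W$-hyperbolic space. The proof is self-contained. It consists of a short
induction, a Gaussian integral, and the observation that an Ishikawa step is
almost two Mann steps. Neither uniform convexity nor the hypothesis
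$\limsup s_n<1$ turns out to be needed.
\end{abstract}

\section{Introduction}

A \emph{$W$-hyperbolic space} \cite{Koh} is a metric space $(X,d)$ with an
operation $(1-t)x\oplus ty$, for $t\in[0,1]$, subject to four axioms. We use only
two of them:
\begin{align}
d\big(u,(1-t)x\oplus ty\big)&\le(1-t)\,d(u,x)+t\,d(u,y),\tag{W1}\\
d\big((1-t)x\oplus ty,\,(1-t)x'\oplus ty'\big)&\le(1-t)\,d(x,x')+t\,d(y,y').\tag{W4}
\end{align}
By (W1) and the triangle inequality, $(1-t)x\oplus ty$ is at distance $t\,d(x,y)$
from $x$ and at distance $(1-t)\,d(x,y)$ from $y$.

A \emph{monotone modulus of uniform convexity} is a function
$\eta:(0,\infty)\times(0,2]\to(0,1]$, nonincreasing in its first argument, such that
\begin{equation}\label{uc}
d(x,a)\le r,\quad d(y,a)\le r,\quad d(x,y)\ge\delta r
\quad\Longrightarrow\quad
d\big(\tfrac12x\oplus\tfrac12y,\,a\big)\le(1-\eta(r,\delta))\,r .
\end{equation}
A $W$-hyperbolic space with such a modulus is called \emph{$UCW$-hyperbolic}.

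Throughout, $C$ is a nonempty convex subset of a $W$-hyperbolic space $X$, and
$T:C\to C$ is nonexpansive. Given $x_0\in C$ and $\lambda_n,s_n\in[0,1]$, the
\emph{Ishikawa iteration} is
\[
y_n=(1-s_n)x_n\oplus s_nTx_n,\qquad x_{n+1}=(1-\lambda_n)x_n\oplus\lambda_nTy_n .
\]
We give a new proof of the main theorem of \cite{L10}.

\begin{theorem}[{Leu\c stean \cite[Theorem 4.7]{L10}}]\label{main}
Let $X$ be $UCW$-hyperbolic with monotone modulus $\eta$, let $Tp=p$, and let
$b>0$ satisfy $b\ge d(x_0,p)$. If $\sum\lambda_n(1-\lambda_n)=\infty$,
$\limsup s_n<1$ and $\sum s_n(1-\lambda_n)<\infty$, then $d(x_n,Tx_n)\to0$.

Furthermore, let $\theta:\N\to\N$ and $\gamma:(0,\infty)\to\N$ satisfy
\[
\sum_{j=0}^{\theta(m)}\lambda_j(1-\lambda_j)\ge m,\qquad
\sum_{j=\gamma(\delta)+1}^{\gamma(\delta)+m}s_j(1-\lambda_j)<\delta
\qquad(m\in\N,\ \delta>0),
\]
and let $L\ge1$ and $N_0\ge0$ be integers with $s_n\le1-1/L$ for $n\ge N_0$. Then
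$d(x_n,Tx_n)<\eps$ for all $\eps>0$ and all $n\ge\Phi$, where
\[
\Phi=\begin{cases}
\theta\left(\left\lceil\dfrac{2L(b+1)}{\eps\,\eta\big(b,\frac{\eps}{2Lb}\big)}\right\rceil
+\gamma\big(\frac{\eps}{8b}\big)+N_0+1\right)&\text{if }\eps\le4Lb,\\[3ex]
\gamma\big(\frac{\eps}{8b}\big)+N_0+1&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\paragraph{Previous work.}
The convergence statement is due to Tan and Xu \cite{TX} in uniformly convex
Banach spaces and to Dhompongsa and Panyanak \cite{DP} in CAT(0) spaces. Deng and
Li \cite{DL} removed the condition $\limsup s_n<1$ from the qualitative results
of Tan and Xu.

The proof in \cite{L10} imports a geodesic form of Groetsch's inequality from
\cite{L07}. It establishes a list of estimates for the iterates, including an
almost-monotonicity of $d(x_n,Tx_n)$ (Lemma 4.1), and a descent estimate for
$d(x_n,p)$ (Lemma 4.2). It then finds an index at which $d(x_n,Ty_n)$ is small
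(Proposition 4.3), passes to $d(x_n,Tx_n)$ (Proposition 4.5), and propagates the
bound to later indices. The same method is used in \cite{L14}, where approximate
fixed points replace $p$, and in \cite{FL} for a related iteration. I know of no
other proof of Theorem~\ref{main}.

For the Mann iteration ($s_n=0$) in a normed space, uniform convexity is known to
be unnecessary. The bound in Lemma~\ref{mann} below was proved there by Baillon
and Bruck \cite{BB} for constant parameters, and by Cominetti, Soto and Vaisman
\cite{CSV} in general. It was carried over to CAT(0) spaces in \cite{FC}. The
proof in \cite{CSV} uses a random walk, an extremal reduction, a Catalan
identity, a Hoeffding-type inequality and Bessel functions, so quoting it would
not simplify anything. Bravo, Cominetti and Pavez-Sign\'e \cite{BCP} extended the
bound to inexact iterations in normed spaces, and treated an Ishikawa step as
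\emph{one} inexact Mann step. The error in that comparison is of order
$\lambda_ns_n$, which need not be summable under the hypotheses of
Theorem~\ref{main}.

\paragraph{What is new.}
We replace the chain of lemmas above by one inequality.

\begin{theorem}\label{new}
Let $X$ be any $W$-hyperbolic space, and suppose that
$\operatorname{diam}C\le D<\infty$. If $0\le k<n$ and the first sum below is
positive, then
\begin{equation}\label{key}
d(x_n,Tx_n)\le\frac{D}{\sqrt{\pi\sum_{j=k}^{n-1}\lambda_j(1-\lambda_j)}}
+2D\sum_{j=k}^{n-1}s_j(1-\lambda_j).
\end{equation}
\end{theorem}

To my knowledge this inequality is new, as are the two devices in its proof.
\begin{itemize}
\item We compare an Ishikawa step with \emph{two} Mann steps. The error is then
at most $Ds_n(1-\lambda_n)$, which is exactly what is assumed to be summable.
This is the only estimate for the Ishikawa step that we need.
\item We prove the Mann bound directly. The idea of bounding all distances
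between iterates recursively comes from \cite{BB,CSV}. We observe that an
antisymmetric bilinear form solves the recursion in closed form.
\end{itemize}
Sections~\ref{sec:proof} and~\ref{sec:rate} contain the whole proof of
Theorem~\ref{main}, and they use no result from the literature.

\section{Proof of Theorem \ref{new}}\label{sec:proof}

Write $M_tu=(1-t)u\oplus tTu$ for a \emph{Mann step}. By (W4), the map
$M_t:C\to C$ is nonexpansive.

\begin{lemma}\label{mann}
Suppose that $\operatorname{diam}C\le D$. Let $u_0\in C$ and
$u_{j+1}=M_{t_j}u_j$, where $t_j\in[0,1]$. If $\tau=\sum_{j<N}t_j(1-t_j)>0$, then
$d(u_N,Tu_N)\le D/\sqrt{\pi\tau}$.
\end{lemma}

\begin{proof}
Run the same iteration on real polynomials, with multiplication by $z$ in place
of $T$:
\[
f_0=1,\qquad f_{j+1}=(1-t_j)f_j+t_j\,zf_j .
\]
Define a bilinear form on polynomials by $[z^m,z^n]=\sgn(n-m)$. Then
\[
[f,f]=0,\qquad [zf,zg]=[f,g],\qquad [1,zf_n]=f_n(1)=1 .
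\]
We claim that for $0\le m\le n$,
\begin{equation}\label{claim}
d(u_m,u_n)\le D\,[f_m,f_n]\qquad\text{and}\qquad d(u_m,Tu_n)\le D\,[f_m,zf_n].
\end{equation}
The first inequality is trivial for $m=n$, and the second is trivial for $m=0$.
The other cases follow by induction on $m+n$. Indeed, (W1) and the
nonexpansiveness of $T$ give
\begin{align*}
d(u_m,u_n)&\le(1-t_{n-1})\,d(u_m,u_{n-1})+t_{n-1}\,d(u_m,Tu_{n-1})&&(m<n),\\
d(u_m,Tu_n)&\le(1-t_{m-1})\,d(u_{m-1},Tu_n)+t_{m-1}\,d(u_{m-1},u_n)&&(m>0),
\end{align*}
and the corresponding brackets satisfy these two relations with equality.

It remains to bound $[f,zf]$ for $f=f_N=\sum a_mz^m$. The difference
$\sgn(n+1-m)-\sgn(n-m)$ is $1$ for $m\in\{n,n+1\}$ and $0$ otherwise. Hence
\[
[f,zf]=[f,zf]-[f,f]=\sum_n(a_n^2+a_na_{n+1})
=\frac2\pi\int_{-\pi/2}^{\pi/2}|f(e^{2i\varphi})|^2\cos^2\varphi\,d\varphi .
\]
The last equality holds by orthogonality, since $2\cos^2\varphi=1+\cos2\varphi$.
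Now $f=\prod_{j<N}(1-t_j+t_jz)$ and
$|1-t+te^{2i\varphi}|^2=1-4t(1-t)\sin^2\varphi$, so
$|f(e^{2i\varphi})|^2\le e^{-4\tau\sin^2\varphi}$. Using
$\cos^2\varphi\le\cos\varphi$ and substituting $\xi=\sin\varphi$, we get
\[
[f,zf]\le\frac2\pi\int_{-\infty}^{\infty}e^{-4\tau\xi^2}\,d\xi=\frac1{\sqrt{\pi\tau}} .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{new}]
The points
\[
x_{j+1}=(1-\lambda_j)x_j\oplus\lambda_jTy_j
\qquad\text{and}\qquad
M_{\lambda_j}M_{s_j}x_j=(1-\lambda_j)y_j\oplus\lambda_jTy_j
\]
are at distance at most $(1-\lambda_j)\,d(x_j,y_j)\le Ds_j(1-\lambda_j)$, by (W4).
Put $v_k=x_k$ and $v_{j+1}=M_{\lambda_j}M_{s_j}v_j$ for $j\ge k$. Mann steps are
nonexpansive, so $d(x_{j+1},v_{j+1})\le d(x_j,v_j)+Ds_j(1-\lambda_j)$. Therefore
\[
d(x_n,Tx_n)\le d(v_n,Tv_n)+2\,d(x_n,v_n)
\le d(v_n,Tv_n)+2D\sum_{j=k}^{n-1}s_j(1-\lambda_j).
\]
Finally, $v_n$ is a Mann iterate with parameters
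$s_k,\lambda_k,\dots,s_{n-1},\lambda_{n-1}$. So Lemma~\ref{mann} applies to it
with $\tau\ge\sum_{j=k}^{n-1}\lambda_j(1-\lambda_j)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:rate}

The set $\{u\in C:d(u,p)\le b\}$ is convex, is mapped into itself by $T$, and
contains $x_0$. So \eqref{key} holds with $D=2b$. Letting $n\to\infty$ and then
$k\to\infty$ gives $d(x_n,Tx_n)\to0$.

Next we show that, for all integers $P\ge8b^2/\eps^2$ and
$k>\gamma\big(\frac{\eps}{8b}\big)$,
\begin{equation}\label{rate}
n\ge\theta(P+k)\quad\Longrightarrow\quad d(x_n,Tx_n)<\eps .
\end{equation}
For such $n$ we have $\sum_{j=0}^n\lambda_j(1-\lambda_j)\ge P+k$. The terms with
$j<k$ or $j=n$ contribute at most $(k+1)/4\le k$. Hence $n>k$ and
$\sum_{j=k}^{n-1}\lambda_j(1-\lambda_j)\ge P$, and \eqref{key} gives
\[
d(x_n,Tx_n)\le\frac{2b}{\sqrt{\pi P}}+4b\cdot\frac{\eps}{8b}
\le\frac{\eps}{\sqrt{2\pi}}+\frac\eps2<\eps .
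\]

It remains to check that $\Phi$ is one of the bounds in \eqref{rate}. This is the
only place where $\eta$ appears. If $\eps>2b$ or $x_0=p$, then
$d(x_n,Tx_n)<\eps$ for every $n$. Otherwise put $r=d(x_0,p)\in(0,b]$ and
$\delta=\eps/(2Lb)\in(0,1]$. Apply \eqref{uc} with $a=p$, $x=x_0$ and
$y=(1-\delta)x_0\oplus\delta p$. The midpoint of $x_0$ and $y$ is at distance
$\delta r/2$ from $x_0$, and so at distance at least $(1-\delta/2)r$ from $p$. Thus
$\eta(b,\delta)\le\eta(r,\delta)\le\delta/2$, and
\[
P:=\left\lceil\frac{2L(b+1)}{\eps\,\eta(b,\delta)}\right\rceil
\ge\frac{8L^2b(b+1)}{\eps^2}\ge\frac{8b^2}{\eps^2}.
\]
With $k=\gamma\big(\frac{\eps}{8b}\big)+N_0+1$ we have $\Phi=\theta(P+k)$, so
\eqref{rate} completes the proof.\qed

\section{Remarks}

\begin{enumerate}
\item By \eqref{rate}, the rate
\[
\Phi^*=\theta\left(\left\lceil\frac{8b^2}{\eps^2}\right\rceil
+\gamma\Big(\frac{\eps}{8b}\Big)+1\right)
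\]
is valid in every $W$-hyperbolic space, in particular in every normed space, with
no assumption on $\limsup s_n$. It does not involve $\eta$, $L$ or $N_0$. For a
modulus of order $\delta^q$, as in $L^q$ with $q\ge2$, the first term inside
$\theta$ has order $\eps^{-q-1}$ in $\Phi$ and $\eps^{-2}$ in $\Phi^*$.

\item The rate $\Phi^*$ also holds under the weaker hypothesis of \cite{L14},
that there are $p_m\in C$ with $d(x_0,p_m)\le b$ and $d(p_m,Tp_m)\to0$. In
Section~\ref{sec:rate}, use the set $\{u\in C:\limsup_m d(u,p_m)\le b\}$ instead
of the ball. It is convex and $T$-invariant, contains $x_0$, and has diameter at
most $2b$.

\item For bounded $C$, Theorem~\ref{new} needs no fixed point. The completeness,
closedness and fixed point theorem used in \cite[Corollary 4.9]{L10} can
therefore be dispensed with.

\item Remark 4.8 of \cite{L10} is a separate refinement of $\Phi$ for special
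moduli. In the CAT(0) case, where it is applied in \cite{L10}, it takes
$P=\lceil16L^2b(b+1)/\eps^2\rceil$ and so is again an instance of \eqref{rate}.
We do not reprove that remark for general moduli.
\end{enumerate}

\appendix
\section{The fixed point criterion}

The other principal result of \cite{L10} is a criterion for the existence of
fixed points. It is not used above, but it too has a short proof. We use
Edelstein's asymptotic radius \cite{Ede}; compare Reich \cite{Rei} for Banach
spaces. One argument covers all the cases that are treated separately in
\cite{L10}. It needs neither the intersection property of convex sets nor the
asymptotic regularity theorem quoted there.

\begin{theorem}[{\cite[Theorem 3.6]{L10}}]
Let $X$ be a complete $UCW$-hyperbolic space and let $C$ be closed. The following
are equivalent.
\begin{enumerate}
\item[(i)] $T$ has a fixed point.
\item[(ii)] Some bounded sequence $(u_n)$ in $C$ satisfies $d(u_n,Tu_n)\to0$.
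\item[(iii)] Some orbit $(T^nx)$ is bounded.
\item[(iv)] Every orbit $(T^nx)$ is bounded.
\item[(v)] Some Mann sequence $u_{n+1}=M_{t_n}u_n$ with $\sum t_n=\infty$ is bounded.
\item[(vi)] Every Mann sequence is bounded.
\end{enumerate}
\end{theorem}

In \cite{L10}, item (v) requires one of three conditions on $(t_n)$, each of
which implies $\sum t_n=\infty$.

\begin{proof}
Mann steps do not increase the distance to a fixed point, so (i) implies the
other statements. Each of (iii), (iv) and (vi) implies (v), with $t_n=1$. So let
$(u_n)$ be as in (ii) or (v), and put $R(y)=\limsup_n d(y,u_n)$ for $y\in C$.

First, $R(Ty)\le R(y)$. In case (ii) this follows from
$d(Ty,u_n)\le d(y,u_n)+d(Tu_n,u_n)$. In case (v), let $c>R(y)$. For all large
$n$ we have $d(Ty,Tu_n)\le c$, so (W1) gives
\[
d(Ty,u_{n+1})-c\le(1-t_n)\big(d(Ty,u_n)-c\big).
\]
Since $\prod_{n\ge N}(1-t_n)=0$ for every $N$, it follows that $R(Ty)\le c$.

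Second, every minimizing sequence for $R$ is Cauchy. Let $\rho=\inf_CR$. If
$\rho=0$, use $d(y,y')\le R(y)+R(y')$. If $\rho>0$, fix $\delta\in(0,2]$, and
suppose that $R(y),R(y')<r\le\rho+1$ and $d(y,y')\ge\delta(\rho+1)$. Then
\eqref{uc}, with $a=u_n$ for large $n$, gives
\[
\rho\le R\big(\tfrac12y\oplus\tfrac12y'\big)\le\big(1-\eta(\rho+1,\delta)\big)\,r .
\]
This is impossible when $r$ is close enough to $\rho$.

Now let $(c_n)$ be a minimizing sequence. Then $c_0,Tc_0,c_1,Tc_1,\dots$ is also
minimizing, so it converges in $C$. Its limit is a fixed point, because $T$ is
continuous.
\end{proof}

\end{document}
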